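\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cube}{\{-1,1\}^{n}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Talagrand's conjecture on the Boolean hypercube\\ via a single integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Eldan--Gross inequality, conjectured by Talagrand. It consists of one estimate for the noisy total influence, integrated over the noise rate. With it, we
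\begin{enumerate}
\item Show that every $f:\cube\to\{-1,1\}$, with sensitivity $h_f$, satisfies
\[
\int_{\{f=1\}}\sqrt{h_f}\,d\mu\ \geq\ \frac1{12}\,\Var(f)\sqrt{\log\Big(2+\frac{e}{\sum_i\Inf_i(f)^2}\Big)}.
\]
\item Deduce the weighted strengthening of Eldan and Gross for all moments of the sensitivity, with an indicator function as the weight.
\end{enumerate}
Earlier simplifications call on a second isoperimetric theorem to handle functions of small variance. We replace that theorem by one application of Cauchy--Schwarz. The remaining tools are the inequalities of Bessel and H\"older and a weak form of hypercontractivity, which is proved in the appendix.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $f:\cube\to\{-1,1\}$, let $\mu$ be the uniform measure, and let $x^{\oplus i}$ be the neighbor of $x$ in direction $i$. The influences and the sensitivity of $f$ are
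\[
\Inf_i(f)=\mu\big(\{x: f(x)\neq f(x^{\oplus i})\}\big),\qquad
h_f(x)=\#\{i: f(x)\neq f(x^{\oplus i})\}.
\]
We assume throughout that $f$ is not constant, and write
\[
W=\sum_{i=1}^n\Inf_i(f)^2 .
\]
The Poincar\'e inequality $\Var(f)\leq\E h_f$ has two classical refinements. Kahn, Kalai and Linial \cite{KKL} gained a logarithmic factor when all influences are small, which is sharp for Tribes. Talagrand \cite{Tal93} proved the bound
\begin{equation}\label{eq:tal}
\E\sqrt{h_f}\ \geq\ c\,\Var(f)\sqrt{\log\big(e/\Var(f)\big)},
\end{equation}
which is sharp for majority. In \cite{Tal97} he conjectured an inequality that is sharp for both:
\begin{equation}\label{eq:EG}
\E\sqrt{h_f}\ \geq\ c\,\Var(f)\sqrt{\log\big(2+e/W\big)}.
\end{equation}
Eldan and Gross \cite{EG} established \eqref{eq:EG} by following the sample paths of a jump martingale. They also proved a weighted version, from which the KKL inequality follows.

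Several shorter proofs have appeared since. Eldan, Kindler, Lifshitz and Minzer \cite{EKLM} use random restrictions and quote the noise sensitivity theorem of Keller and Kindler \cite{KK}; see also \cite[Remark 2]{BIM}. The simplest proofs we know of are the semigroup arguments of van Handel \cite{Ros} and of Ivanisvili and Zhang \cite{IZ}, which have been extended to other settings in \cite{CL,HL,CCZ}. In the form given in \cite{IZ}, the argument has four steps.
\begin{enumerate}
\item[(a)] The variance lost under a small amount of noise is bounded in terms of $\E\sqrt{h_f}$.
\item[(b)] The variance that survives is bounded by splitting $f$ into martingale differences and applying hypercontractivity to each.
\item[(c)] A suitable choice of the noise rate gives \eqref{eq:EG} with $\log(\Var(f)/W)$ in place of $\log(1/W)$.
\item[(d)] This is insufficient when $\Var(f)$ is smaller than a fixed power of $W$. That case is settled by \eqref{eq:tal}, which needs a proof of its own.
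\end{enumerate}
A separate inequality of the form \eqref{eq:tal} is also used in \cite{EKLM,CL,CCZ}.

\subsection{Our results}

We prove \eqref{eq:EG} with no martingale, no choice of noise rate, no comparison of $\Var(f)$ with $W$, and no appeal to \eqref{eq:tal}. The argument counts only one side of the boundary, as in Talagrand's original formulation.

\begin{thm}\label{thm:main}
Let $f:\cube\to\{-1,1\}$, and let $A$ be either of the sets $\{f=1\}$ and $\{f=-1\}$. Then
\[
\E\big[\one_A\sqrt{h_f}\big]\ \geq\ \frac1{12}\,\Var(f)\sqrt{\log\big(2+e/W\big)}.
\]
\end{thm}

Jensen's inequality then gives the weighted theorem of \cite{EG}. There it is stated for $1/2\leq p<1$, with a weight $g:\cube\to[0,1]$ satisfying $\E g^2\leq2\Var(f)$.

\begin{thm}\label{thm:weighted}
Let $f:\cube\to\{-1,1\}$, and let $g$ be the indicator of a level set of $f$ of measure at most $1/2$. Then $\E g^2\leq\frac12\Var(f)$, and for all $1/2\leq p\leq1$,
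\[
\E\big[h_f^{\,p}\,g\big]\ \geq\ \frac1{144}\,\Var(f)\,\Big(\log\big(2+e/W\big)\Big)^{p}.
\]
\end{thm}

Apart from the constants, these statements are known; one-sided versions are discussed in \cite{EKLM}. Our contribution is the proof. We do not treat the results of \cite{EG} on vertex boundaries and noise stability.

\subparagraph*{Theorem \ref{thm:main} $\implies$ Talagrand's inequality}
Inequality \eqref{eq:tal} is now a consequence rather than an ingredient. If $W\leq\Var(f)$, it is immediate from Theorem \ref{thm:main}. Otherwise, Corollary \ref{cor:two} below gives $2\,\E\sqrt{h_f}\geq\sqrt W\geq\sqrt{\Var(f)}$, and $\sqrt v\geq v\sqrt{\log(e/v)}$ for $0<v\leq1$.

\subsection{Proof outline}

Put $b=2\,\E[\one_A\sqrt{h_f}]$. The variance is the integral over $r\in[0,1]$ of the noisy total influence $Q(r)$, defined in \eqref{eq:Q}. Bessel's inequality and hypercontractivity give, respectively,
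\[
Q(r)\leq\frac{b}{\sqrt{1-r^2}}
\qquad\text{and}\qquad
Q(r^2)\leq W^{\theta}Q(r)^{1-\theta},\quad\text{where }\theta=\frac{1-r^2}{5}.
\]
Inserting the first bound in the second produces the factor $W^\theta b^{1-\theta}$. We want a bound linear in $b$, and the missing factor $b^\theta$ matters exactly when the set is small. The observation behind this paper is that it can be recovered from $W^\theta$. Indeed, Cauchy--Schwarz gives $\sqrt W\leq b$, so that
\[
W^\theta b^{1-\theta}\leq W^{\theta/2}\,b .
\]
Hence, for $W<1$ and whatever the size of the variance,
\[
\Var(f)=\int_0^1Q(1-\eps)\,d\eps\ \leq\ b\int_0^\infty\frac{W^{\eps/10}}{\sqrt\eps}\,d\eps=b\,\sqrt{\frac{10\pi}{\log(1/W)}}.
\]

The individual ingredients are not new. The integral formula for the variance is also the starting point of \cite{EG}. The first bound on $Q$ is the differential form of step (a); it is Ledoux's semigroup approach to isoperimetry \cite{Led}, used on the cube in \cite{ILVV,Ros}. The second bound comes from applying hypercontractivity to derivatives that have already been smoothed, a device of Cordero-Erausquin and Ledoux \cite{CEL}; for related estimates in terms of $W$, see \cite{Bou,CL,HL}. The inequality $\sqrt W\leq\E\sqrt{h_f}$ occurs in the proof overview of \cite{EKLM}, where it serves to bound the first Fourier level. What we have not seen before is its use to make the estimate linear in $b$, which removes steps (c) and (d).

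\section{Preliminaries}

\subsection{Boolean functions}

We use standard notation; see \cite{OD}. Expectations, the norms $\norm{\cdot}_q$ and the inner product $\ip{\cdot}{\cdot}$ refer to $\mu$, and logarithms are natural. A function $g:\cube\to\R$ has the Fourier expansion $g(x)=\sum_S\hat g(S)\prod_{j\in S}x_j$ and the derivatives
\[
\partial_ig(x)=\sum_{S\ni i}\hat g(S)\prod_{j\in S\setminus\{i\}}x_j .
\]
Neither $\partial_ig$ nor $g-x_i\partial_ig$ depends on $x_i$. If $f$ takes the values $\pm1$, then $|\partial_if(x)|$ is the indicator of the event $f(x)\neq f(x^{\oplus i})$. Thus
\[
\norm{\partial_if}_1=\Inf_i(f),\qquad\sum_i(\partial_if)^2=h_f .
\]

\subsection{The noise operator}

For $0\leq r\leq1$, let $T_rg(x)=\E\,g(y)$, where $y\in\cube$ has independent coordinates with $\E y_i=rx_i$. As an average, $T_r$ satisfies $\norm{T_rg}_1\leq\norm g_1$. It multiplies $\hat g(S)$ by $r^{|S|}$, so it is self-adjoint, $T_rT_s=T_{rs}$, and $T_r\partial_ig$ does not depend on $x_i$. We need two well-known facts about it.

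\begin{lem}[Gradient bound]\label{lem:grad}
If $|f|\leq1$ and $0\leq r<1$, then $\sum_i\big(T_r\partial_if(x)\big)^2\leq\frac1{1-r^2}$ for every $x$.
\end{lem}

\begin{proof}
Fix $x$, and let $y$ be as above. The variables $\xi_i=(y_i-rx_i)/\sqrt{1-r^2}$ are orthonormal. Since $\xi_i$ is centered and independent of the other coordinates of $y$,
\[
\E[\xi_if(y)]=\E[\xi_iy_i]\cdot\E[\partial_if(y)]=\sqrt{1-r^2}\;T_r\partial_if(x).
\]
By Bessel's inequality, the squares of these numbers sum to at most $\E f(y)^2\leq1$.
\end{proof}

\begin{lem}[Hypercontractivity]\label{lem:hyper}
Let $0\leq r<1$ and $\theta=(1-r^2)/5$. For every $g:\cube\to\R$,
\[
\ip{g}{T_rg}\leq\norm g_1^{2\theta}\,\norm g_2^{2-2\theta}.
\]
\end{lem}

This is Bonami's inequality $\ip g{T_rg}\leq\norm g_{1+r}^2$ \cite{Bon} followed by H\"older's inequality, since $1+r\leq2/(1+\theta)$. A direct proof is given in the appendix, so the paper relies on no quoted theorem.

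\section{The main tool: The noisy total influence}

Fix $f$ and $A$ as in Theorem \ref{thm:main}, and recall that $b=2\,\E[\one_A\sqrt{h_f}]$. For $0\leq r\leq1$, define
\begin{equation}\label{eq:Q}
Q(r)=\sum_{i=1}^n\ip{\partial_if}{T_r\partial_if}=\sum_{S\neq\emptyset}|S|\,r^{|S|-1}\hat f(S)^2 .
\end{equation}
Integrating term by term gives
\begin{equation}\label{eq:var}
\Var(f)=\int_0^1Q(r)\,dr .
\end{equation}
The boundary enters the proof only through the following count of edges.

\begin{lem}\label{lem:edge}
Let $v_1,\dots,v_n:\cube\to\R$ be such that $v_i$ does not depend on $x_i$, and $\sum_iv_i^2\leq M^2$ everywhere for some $M\geq0$. Then $\sum_i\E|v_i\,\partial_if|\leq Mb$.
\end{lem}

\begin{proof}
The function $|v_i\,\partial_if|$ has the same value at $x$ and $x^{\oplus i}$, and this value is zero unless exactly one of the two points lies in $A$. Hence $\E|v_i\,\partial_if|=2\,\E\big[\one_A|v_i\,\partial_if|\big]$. Now sum over $i$, and use that $\sum_i|v_i\,\partial_if|\leq M\sqrt{h_f}$ by Cauchy--Schwarz.
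\end{proof}

\begin{cor}\label{cor:two}
We have $\sqrt W\leq b$, and $Q(r)\leq b/\sqrt{1-r^2}$ for all $0\leq r<1$.
\end{cor}

\begin{proof}
With the constant functions $v_i=\Inf_i(f)$, Lemma \ref{lem:edge} reads $W\leq\sqrt W\,b$. For the second claim take $v_i=T_r\partial_if$, for which Lemma \ref{lem:grad} allows $M=1/\sqrt{1-r^2}$.
\end{proof}

\section{Proof of Talagrand's conjecture and its weighted form}

Both theorems rest on the following estimate.

\begin{prop}\label{prop:key}
For all $0<\eps<1$,
\[
Q(1-\eps)\leq b\cdot\frac{W^{\eps/10}}{\sqrt\eps}.
\]
\end{prop}

\begin{proof}
Let $r=\sqrt{1-\eps}$, $\theta=\eps/5$ and $u_i=T_{\sqrt r}\,\partial_if$. Then $\norm{u_i}_1\leq\Inf_i(f)$ and $\sum_i\norm{u_i}_2^2=Q(r)$. By Lemma \ref{lem:hyper} and H\"older's inequality,
\[
Q(1-\eps)=Q(r^2)=\sum_i\ip{u_i}{T_ru_i}\leq\sum_i\Inf_i(f)^{2\theta}\norm{u_i}_2^{2-2\theta}\leq W^\theta Q(r)^{1-\theta}.
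\]
The two parts of Corollary \ref{cor:two} give
\[
W^\theta\leq W^{\theta/2}\,b^\theta
\qquad\text{and}\qquad
Q(r)^{1-\theta}\leq\Big(\frac b{\sqrt\eps}\Big)^{1-\theta}\leq\frac{b^{1-\theta}}{\sqrt\eps}.
\]
Multiplying them proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell=\max\{0,\log(1/W)\}$. If $\ell>0$, then \eqref{eq:var} and Proposition \ref{prop:key} give
\[
\Var(f)\leq b\int_0^\infty\frac{e^{-\ell\eps/10}}{\sqrt\eps}\,d\eps=b\sqrt{\frac{10\pi}{\ell}} .
\]
Thus $\ell\,\Var(f)^2\leq10\pi b^2$, which also holds when $\ell=0$. By \eqref{eq:var} and Corollary \ref{cor:two}, we also have $\Var(f)\leq b\int_0^1(1-r^2)^{-1/2}dr=\frac\pi2b$. Since $\log(2+e/W)\leq\log(2+e)+\ell\leq1.6+\ell$,
\[
\Var(f)^2\log(2+e/W)\leq\big(0.4\,\pi^2+10\pi\big)\,b^2\leq36\,b^2=\Big(12\,\E\big[\one_A\sqrt{h_f}\big]\Big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
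Write $g=\one_A$, $a=\mu(A)\leq1/2$ and $L=\log(2+e/W)$. Since $\Var(f)=4a(1-a)$, we have $2a\leq\Var(f)\leq4a$, and so $\E g^2=a\leq\frac12\Var(f)$. Theorem \ref{thm:main} gives
\[
\E\big[\sqrt{h_f}\,\big|\,A\big]\geq\frac{\Var(f)}{12a}\sqrt L\geq\frac{\sqrt L}6 .
\]
As $1\leq2p\leq2$, Jensen's inequality yields
\[
\E\big[h_f^{\,p}g\big]=a\,\E\big[h_f^{\,p}\,\big|\,A\big]\geq a\Big(\frac{\sqrt L}{6}\Big)^{2p}\geq\frac{\Var(f)}{144}\,L^p.\qedhere
\]
\end{proof}

\appendix

\section{Appendix: Postponed proof}

\begin{proof}[Proof of Lemma \ref{lem:hyper}]
The argument is classical; see \cite[Chapter 9]{OD}. Let $T=T_{1/\sqrt3}$. We first show that $\norm{Tg}_4\leq\norm g_2$, by induction on $n$; the case $n=0$ is trivial. Write $g=g_0+x_ng_1$, where $g_0$ and $g_1$ do not depend on $x_n$. Then $Tg=Tg_0+x_nTg_1/\sqrt3$, so by Cauchy--Schwarz and the induction hypothesis,
\begin{align*}
\E(Tg)^4&=\E(Tg_0)^4+2\,\E\big[(Tg_0)^2(Tg_1)^2\big]+\tfrac19\,\E(Tg_1)^4\\
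&\leq\big(\norm{Tg_0}_4^2+\norm{Tg_1}_4^2\big)^2\leq\big(\norm{g_0}_2^2+\norm{g_1}_2^2\big)^2=\norm g_2^4 .
\end{align*}
Consequently $\norm{Tg}_2^2=\ip g{T(Tg)}\leq\norm g_{4/3}\norm{Tg}_2$, and therefore
\[
\sum_S3^{-|S|}\hat g(S)^2=\norm{Tg}_2^2\leq\norm g_{4/3}^2\leq\norm g_1\norm g_2 .
\]
Finally, $r=\sqrt{1-5\theta}\leq e^{-5\theta/2}\leq3^{-2\theta}$. Since $0<2\theta<1$, H\"older's inequality gives
\[
\ip g{T_rg}\leq\sum_S\big(3^{-|S|}\big)^{2\theta}\hat g(S)^2\leq\big(\norm g_1\norm g_2\big)^{2\theta}\big(\norm g_2^2\big)^{1-2\theta}=\norm g_1^{2\theta}\norm g_2^{2-2\theta}.\qedhere
\]
\end{proof}

\end{document}
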